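\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Shear stress and transverse stretching of polymers in a random three-dimensional flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The relation between the mean shear stress in a dilute polymer solution and the size of the molecules is studied analytically, without closure approximations or linear elasticity. In any creeping flow driven by a rotating plate, including elastic turbulence, the polymer stress is shown to give a lower bound on the thickness of the molecules across the flow. The observed 170-fold growth of this stress requires at least a ninefold thickening of any free-draining chain. For dumbbells in a short-correlated random flow with a mean shear of any strength, the laminar relation between stress and thickness is shown to hold within the factors $1/3$ and $9/8$ for every stiffening spring. The drag of finitely extensible polymers in plane Couette flow is bounded at all Reynolds and Weissenberg numbers.
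\end{abstract}
\maketitle

Mechanical stress is the most accessible sign of deformation of polymer molecules by a flow \cite{Bird}. In a steady simple shear its meaning is well understood. Let a molecule consist of beads with friction coefficient $\zeta$, placed at $\vec r_a$ relative to their center, and let $G_{ij}=\langle\sum_a r_{ai}r_{aj}\rangle$. If the chain is free-draining (there are no hydrodynamic interactions between the beads), the polymer part of the viscosity is \cite{Bird,Uneyama}
\begin{equation}
\eta^p=n\zeta G_\perp/2, \label{lam}
\end{equation}
whatever forces hold the beads together. Here $n$ is the number density of molecules and $G_\perp$ is the component of $G$ along the velocity gradient. We call $G_\perp^{1/2}$ the thickness of the molecules.

Much less is known for a random flow. Groisman and Steinberg \cite{GS} found that elastic turbulence \cite{Nature} raises the polymer shear stress by a factor of up to 170, and estimated the additional extension as $\sqrt{170}\approx13$. They assumed that the solvent carries the same torque as in the laminar flow, and that the molecules are linear springs. Strong stretching has since been seen directly \cite{Ger,Liu}, and its statistics have been calculated in model flows \cite{BFL,Cher,CKLT,Tur}. The closest earlier result on the stress is due to L'vov {\it et al.} \cite{Lvov,RMP}, who argued that $\eta^p\propto G_\perp$ in turbulent shear flows too. Their calculation is for linear springs, and it relies on estimates of the correlations once the polymers act back on the flow. In this letter we derive exact inequalities between stress and thickness that allow for nonlinear elasticity. The first, Eq.~(\ref{main}), includes the full back reaction. The second, Eq.~(\ref{two}), is two-sided and concerns a prescribed random flow. We also obtain an upper bound on the drag, Eq.~(\ref{drag}).

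We use the standard kinetic theory of dilute solutions \cite{Bird}. The velocity $\vec V$ is incompressible and obeys
\begin{equation}
\rho(\partial_t+\vec V\cdot\nabla)\vec V=\nabla\cdot(-pI+2\eta^s e+\tau^p), \label{NS}
\end{equation}
where $e$ is the symmetric part of $\kappa_{ij}=\partial_jV_i$. A conformation $Q=(\vec r_1,\dots,\vec r_N)$ has an arbitrary rotationally invariant, confining potential energy $\Phi(Q)$ and a symmetric positive definite mobility matrix $M(Q)$. Free draining means $M=1/\zeta$. The distribution of conformations at each point, $\psi$, satisfies
\begin{equation}
(\partial_t+\vec V\cdot\nabla)\psi+\nabla_Q\cdot[(\kappa Q+MF)\psi]=0, \label{FP}
\end{equation}
where $F=-\nabla_Q(\Phi+k_B\Theta\ln\psi)$, $\Theta$ is the temperature, and $\kappa$ acts on each bead. The polymer stress is $\tau^p_{ij}=-n\langle\sum_aF_{ai}r_{aj}\rangle$, with the average taken over $\psi$. It is symmetric, because $\Phi$ is invariant under rotations and the Brownian part is isotropic. Solutions are assumed to be smooth enough for the integrations by parts below.

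The free energy $A=n\int\langle\Phi+k_B\Theta\ln\psi\rangle\,d^3x$ is bounded from below by its equilibrium value. By Eq.~(\ref{FP}),
$$
dA/dt=\int(\tau^p\!:\!\kappa-\varepsilon)\,d^3x,\qquad \varepsilon=n\langle F\cdot MF\rangle .
$$
For any matrix $K$ we have $\tau^p\!:\!K=-n\langle F\cdot KQ\rangle$. Expanding $n\langle|M^{1/2}F+M^{-1/2}KQ|^2\rangle\ge0$, we get
\begin{equation}
2\tau^p\!:\!K-\varepsilon\le q(K)\equiv n\langle KQ\cdot M^{-1}KQ\rangle. \label{loc}
\end{equation}
The forces have dropped out of the right hand side, which for free draining is $q=n\zeta\,{\rm tr}(KGK^T)$. The left hand side depends only on the symmetric part of $K$, so the antisymmetric part is at our disposal. Completing the square in this way is familiar from variational bounds on the zero-shear viscosity \cite{WT,Fixman} and from entropic bounds on currents \cite{DS}. Here it will be applied to the actual, turbulent distribution $\psi$.

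Let the fluid be driven by walls that move steadily along themselves and supply a power $P$. A part of the boundary may be a flat stress-free surface. Take any steady incompressible field $\vec W$ that equals the wall velocity on the walls and is tangent to the free surface. Multiplying Eq.~(\ref{NS}) by $\vec W$ and by $\vec V$, we obtain
\begin{align}
P={}&\frac{d}{dt}\int\rho\vec V\cdot\vec W+\int(2\eta^se+\tau^p-\rho\vec V\vec V)\!:\!e^W, \label{mom}\\
P={}&\frac{d}{dt}\Big(A+\int\frac{\rho V^2}{2}\Big)+\int(2\eta^se\!:\!e+\varepsilon), \label{en}
\end{align}
where $e^W$ is the rate of strain of $\vec W$ and the integrals are over the fluid. We subtract Eq.~(\ref{en}) from twice Eq.~(\ref{mom}) and use Eq.~(\ref{loc}), with any $K$ whose symmetric part is $e^W$. The time derivatives combine into $-d\mathcal{E}/dt$, where $\mathcal{E}=A+\int\rho|\vec V-2\vec W|^2/2$. Since $\mathcal{E}$ is bounded from below, this term cannot be positive on long-time average. Therefore
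\begin{equation}
\overline P\le\int\overline{2\eta^s(e^W\!:\!e^W-e^v\!:\!e^v)+q(K)-2\rho\vec V\vec V\!:\!e^W}, \label{master}
\end{equation}
where $e^v$ is the rate of strain of $\vec v=\vec V-\vec W$. The bar is the long-time average of the whole integral, or its upper limit if the average does not exist.

We first consider the swirling flow of Ref.~\cite{GS}, in which a plate rotates with angular velocity $\Omega$ over a cup and $P=T\Omega$, $T$ being the torque. The Reynolds stress there was estimated at about $10^{-5}$ of the wall stress, so we put $\rho=0$. For $\vec W$ we take the Stokes flow of the pure solvent, $\vec W=r\omega(r,z)\hat\phi$ in cylindrical coordinates. Its shear rate is $s=r|\nabla\omega|$, and $e^W$ is the symmetric part of $s\hat\phi\hat m$, where $\hat m=\nabla\omega/|\nabla\omega|$. Multiplying the Stokes equation for $\vec W$ by $\vec v$ gives $\int e^v\!:\!e^W=0$. Then Eq.~(\ref{mom}) becomes
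\begin{equation}
T=T^s+\Omega^{-1}\int s\,\tau^p_{\phi m},\qquad T^s=\Omega^{-1}\eta^s\!\int s^2. \label{split}
\end{equation}
This is an instance of the reciprocal theorem \cite{MS}. The solvent part of the torque has its laminar value at every instant, however strong the secondary flow is. So the first assumption of Ref.~\cite{GS} is exact in a creeping flow, and the measured polymer viscosity is $\eta^p=\eta^s(\overline T-T^s)/T^s$.

Now we put $K=s[(1-b)\hat\phi\hat m+b\hat m\hat\phi]$ with a constant $b$. For free draining this gives $q=n\zeta s^2[(1-b)^2G_{mm}+b^2G_{\phi\phi}]$. Let $G_\perp$ and $G_\parallel$ be the averages of $G_{mm}$ and $G_{\phi\phi}$ over time and over the volume, with the weight $s^2$. Dropping the negative term in Eq.~(\ref{master}) and choosing $b=G_\perp/(G_\parallel+G_\perp)$, we arrive at
\begin{equation}
\eta^p\le n\zeta\,\frac{G_\parallel G_\perp}{G_\parallel+G_\perp}\le n\zeta G_\perp. \label{main}
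\end{equation}
Thus no secondary flow can make the polymer viscosity more than twice the value that Eq.~(\ref{lam}) assigns to the actual thickness. This holds at any Weissenberg number, $Wi$, for any spring law, excluded volume or branching. The first inequality becomes an equality as $Wi\to0$, when $G_\parallel=G_\perp$, so its constant cannot be lowered. For a polydisperse sample, $n\zeta G$ is summed over the species.

Dividing Eq.~(\ref{main}) by Eq.~(\ref{lam}) eliminates the molecular parameters:
\begin{equation}
G_\perp/G_\perp^{lam}\ge\eta^p/(2\eta^p_{lam}). \label{ratio}
\end{equation}
With the measured $\eta^p/\eta^p_{lam}=170$, the mean square thickness grows at least 85 times, and the thickness at least 9.2 times. The direction matters here. A laminar shear makes the molecules long, but by Eq.~(\ref{lam}) it can only make them thinner if the solution is shear thinning. The growth of $G_\perp$ is therefore due to the secondary flow. With hydrodynamic interactions, Eq.~(\ref{main}) remains true if $\zeta$ is any upper bound on the eigenvalues of $M^{-1}$. Equation~(\ref{lam}) is then lost, so the figure 9.2 is specific to free draining.

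The same results hold in the FENE-P model. There $\tau^p=(\eta_0/\lambda)(fC-I)$, $f=(1-{\rm tr}\,C/\ell^2)^{-1}$, and the upper convected derivative of the conformation tensor $C$ is $-\tau^p/\eta_0$. The free energy density \cite{HL} is $(\eta_0/2\lambda)(\ell^2\ln f-\ln\det C)$. Its derivative with respect to $C$ is $\tau^pC^{-1}/2$, so $\varepsilon={\rm tr}(\tau^pC^{-1}\tau^p)/2\eta_0$. Expanding the square of the matrix $C^{-1/2}\tau^p-2\eta_0C^{1/2}K^T$ gives Eq.~(\ref{loc}) with $q=2\eta_0{\rm tr}(KCK^T)$. So it suffices to replace $n\zeta G$ by $2\eta_0C$. The Oldroyd-B model, $\ell=\infty$, is included.

Equation~(\ref{main}) leaves open whether a large thickness must produce a large stress. We answer this in the usual model of a random three-dimensional flow \cite{Kr,Cher,CKLT}. The velocity gradient is the sum of a mean shear, $\kappa_{xy}=\dot\gamma>0$, and an isotropic Gaussian noise with the correlation function
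$$
D(4\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk})\delta(t-t')
$$
between its $ij$ and $kl$ components. The molecule is a dumbbell with the end-to-end vector $\vec R=(x,y,z)$ and the spring force $\zeta h(R)\vec R/4$. We require only that the spring does not soften: $h$ is a smooth nondecreasing function of $R^2$, with $h(0)=1/\lambda>0$. The length is limited by reflection at $R=L$, and the reflecting force is included in the stress. None of the constants below depends on $L$ or on the shape of $h$, so FENE, worm-like and Hookean springs are covered as limits.

The generator of the motion of $\vec R$ is
$$
\mathcal{L}=\dot\gamma y\partial_x+(2DR^2+\chi)\nabla^2-DR_iR_j\partial_i\partial_j-\tfrac12hR_i\partial_i,
$$
where $\chi=2k_B\Theta/\zeta$. Brackets now denote the stationary average over both noises, and $G_\perp=\langle y^2\rangle/2$. We have $\mathcal{L}(xy)=\dot\gamma y^2-(2D+h)xy$, and the spring term, together with the reflection, is the one that defines the stress. So stationarity of $\langle xy\rangle$ gives
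\begin{equation}
\eta^p=\frac{\tau^p_{xy}}{\dot\gamma}=\alpha\,\frac{n\zeta G_\perp}{2},\qquad \alpha=1-\frac{2D\langle xy\rangle}{\dot\gamma\langle y^2\rangle}. \label{alpha}
\end{equation}
For a linear spring the moment equations close, and $\alpha=1/(1+2D\lambda)$ \cite{Lvov}. For a nonlinear spring they do not close. Nevertheless, we shall show that for all $\dot\gamma$, $D$ and $h$
\begin{equation}
\frac13\le\alpha\le\frac98,\qquad |\alpha-1|\le\frac{2D\lambda}{1+2D\lambda}. \label{two}
\end{equation}
Moreover, $\alpha\to1$ as $\dot\gamma/D\to\infty$, and $5/6\le\alpha\le1$ in the limit $\dot\gamma\to0$.

The idea is to weight the moments with a function $u(R)$ that absorbs the unknown spring law. We choose the unit of time so that $D=1$, and define $u$ by
\begin{equation}
(R^2+\chi)u''+\Big(8R+\frac{6\chi}{R}\Big)u'-2u+1=h\Big(u+\frac{Ru'}{2}\Big), \label{ode}
\end{equation}
with $u'(0)=0$ and $Lu'(L)+2u(L)=0$. This is a radial elliptic problem in a seven-dimensional ball, with a Robin boundary condition and the negative zeroth order coefficient $-(2+h)$. It has a unique smooth solution, which is positive by the maximum principle. Writing $k=-Ru'$, we need three properties of it:
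\begin{equation}
u\le\frac{1}{2+1/\lambda},\qquad 0\le k\le2u,\qquad 7k\le1-2u. \label{prop}
\end{equation}

Suppose that $u'>0$ on a maximal interval $(R_1,R_2)$. Since $u'(L)<0$, $u'$ vanishes at both ends, and $u''(R_1)\ge0\ge u''(R_2)$. At a zero of $u'$, Eq.~(\ref{ode}) shows that $(2+h)u-1$ has the sign of $u''$. But $(2+h)u$ strictly increases on the interval, which is a contradiction. Hence $k\ge0$. In particular $u''(0)\le0$, so that $u\le u(0)\le1/(2+1/\lambda)$.

Next, the function $g=R^2u$ obeys
$$
(R^2+\chi)g''+\Big(4R+\frac{2\chi}{R}-\frac{hR}{2}\Big)g'=R^2(cg-1),
$$
where $c=12/R^2+6\chi/R^4$. It increases near $R=0$, and $g'(L)=0$. If $g'<0$ on a maximal interval $(R_1,R_2)$, then $g'$ vanishes at both ends and $g''(R_1)\le0\le g''(R_2)$. So $cg\le1$ at $R_1$ and $cg\ge1$ at $R_2$, although $cg$ strictly decreases. Hence $g'\ge0$, which means $k\le2u$.

The right hand side of Eq.~(\ref{ode}) is therefore nonnegative, and
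$$
[R^6(R^2+\chi)u']'\ge-R^6(1-2u).
$$
We integrate from zero and use that $1-2u$ is positive and nondecreasing. This gives $7k\le(1-2u)R^2/(R^2+\chi)$ and completes the proof of Eq.~(\ref{prop}). It also follows that $7k\le1-k$, or $k\le1/8$.

For any quadratic form $B=B_{ij}R_iR_j$, differentiation and Eq.~(\ref{ode}) give
$$
\mathcal{L}(Bu)=-B+B_{ii}(4R^2+2\chi)u+\dot\gamma\Big(uy\partial_xB-kB\frac{xy}{R^2}\Big).
$$
The radial derivative of $Bu$ vanishes at $R=L$, so $\langle\mathcal{L}(Bu)\rangle=0$. With $J=\langle(4R^2+2\chi)u\rangle$, the choices $B=xy$, $y^2$ and $x^2$ yield
\begin{align}
\langle xy\rangle&=\dot\gamma\langle y^2(u-kx^2/R^2)\rangle, \label{mxy}\\
\langle y^2\rangle&=J-\dot\gamma\langle kxy^3/R^2\rangle, \label{myy}\\
\langle x^2\rangle&=J+\dot\gamma\langle xy(2u-kx^2/R^2)\rangle. \label{mxx}
\end{align}
By Eqs.~(\ref{alpha}) and (\ref{mxy}), $\alpha$ is the average of $1-2u+2kx^2/R^2$ with the weight $y^2$. This quantity does not exceed $1+k\le9/8$, and it differs from unity by at most $2u$. That proves all of Eq.~(\ref{two}) except $\alpha\ge1/3$.

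For the lower bound let $\beta=\langle y^2(1-2u)\rangle/\langle y^2\rangle$, so that $\alpha\ge\beta$. Since $|xy|\le R^2/2$, Eqs.~(\ref{myy}) and (\ref{prop}) give
$$
2(1-\beta)\langle y^2\rangle\le J\le\langle y^2\rangle+\frac{\dot\gamma}{2}\langle ky^2\rangle\le\Big(1+\frac{\dot\gamma\beta}{14}\Big)\langle y^2\rangle .
$$
Hence $\alpha\ge14/(28+\dot\gamma)$, which is at least $1/3$ for $\dot\gamma\le14$. For $\dot\gamma\ge14$ we use $k\le1/8$ instead, and get $J\le(1+\dot\gamma/16)\langle y^2\rangle\le\dot\gamma\langle y^2\rangle/7$. We also have $\langle ux^2\rangle\le J/4$ and $\langle uy^2\rangle\le\langle y^2\rangle/2$. By Eq.~(\ref{mxx}) and the Schwarz inequality,
$$
\langle x^2\rangle\le J+2\dot\gamma\sqrt{\langle ux^2\rangle\langle uy^2\rangle}\le\Big(\frac{\dot\gamma}{7}+\frac{\dot\gamma^{3/2}}{\sqrt{14}}\Big)\langle y^2\rangle .
$$
Equation~(\ref{alpha}) and $\langle xy\rangle^2\le\langle x^2\rangle\langle y^2\rangle$ then give
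$$
(1-\alpha)^2\le\frac{4}{7\dot\gamma}+\frac{4}{\sqrt{14\dot\gamma}}\le\frac{16}{49}.
$$
So $\alpha\ge3/7$ in this range, and $\alpha\to1$ in a strong shear.

Finally, as $\dot\gamma\to0$ the distribution becomes isotropic, and averaging over directions gives $1-\alpha=2\langle R^2(u-k/5)\rangle/\langle R^2\rangle$. This is nonnegative, since $k\le2u$. It is at most $1/6$, since Eq.~(\ref{myy}) reduces to $\langle R^2\rangle=3J\ge12\langle R^2u\rangle$. A Hookean spring attains the second bound in Eq.~(\ref{two}). It also approaches $\alpha=5/6$ as $D\lambda\to1/10$, where its mean square length diverges in a weak shear. We do not claim that the constants $1/3$ and $9/8$ are optimal.

Thus in this flow the stress determines the thickness within a factor of two, even when the molecules are close to full extension. A 170-fold growth of $\eta^p$ corresponds to thickening by a factor between 12 and 23. The estimate of Ref.~\cite{GS} is therefore close to the truth for nonlinear springs as well, provided that it is read as a statement about the thickness rather than the length.

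We now return to Eq.~(\ref{master}) and keep the inertia. Consider plane Couette flow with gap $d$, relative wall speed $U$ and periodic boundary conditions along the walls, and let $x,y$ again be spatial coordinates. For Newtonian fluids the wall stress $\sigma$ is bounded by the background method of Doering and Constantin \cite{DC}. Chen, Chernyshenko and Wynn \cite{CCW} recently extended it to the Oldroyd-B fluid. Their bounds apply at large Reynolds number, $Re=\rho Ud/\eta^s$, only if $Wi$ decreases as $1/Re$, and they do not reach elastic turbulence \cite{Gol}. Finite extensibility removes these restrictions.

We use the profile of Ref.~\cite{DC}: $\vec W=w(y)\hat x$, with $w'=U/2\delta$ within a distance $\delta\le d/2$ of each wall and $w'=0$ elsewhere. Taking $K=e^W$ gives $q\le\mu w'^2$, where $\mu=\frac14n\zeta\max\sum_ar_a^2$ for a chain and $\mu=\eta_0\ell^2/2$ for FENE-P. Since $v_y$ has zero mean on every plane, $\vec V\vec V\!:\!e^W$ may be replaced by $w'v_xv_y$. At a distance $y<\delta$ from a wall $v_i^2\le y\int_0^\delta(\partial_yv_i)^2dy$, so that
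$$
\Big|2\rho\int w'v_xv_y\Big|\le\frac{\rho U\delta}{4}\int|\nabla\vec v|^2 .
$$
Also $2\int e^v\!:\!e^v=\int|\nabla\vec v|^2$. With $\delta=\min(d/2,\,4\eta^s/\rho U)$, the viscous term with $e^v$ in Eq.~(\ref{master}) outweighs the inertial one. Per unit area there remains $\overline\sigma U\le(\eta^s+\mu)U^2/2\delta$, that is,
\begin{equation}
\overline\sigma\le(\eta^s+\mu)\,\frac Ud\,\max\Big(1,\frac{Re}{8}\Big). \label{drag}
\end{equation}
This holds for every initial condition with finite energy, at all $Re$ and $Wi$. In particular, the effective viscosity of elastic turbulence stays below a constant as $Wi\to\infty$. We are not aware of an earlier bound of this range for an elastic polymer solution. Since $\mu$ is infinite for linear springs, the question for the Oldroyd-B fluid \cite{Gol} remains open.

Our results establish the proportionality between polymer viscosity and $G_\perp$ from one side in self-sustained creeping flows, and from both sides for dumbbells in a short-correlated flow. The velocity gradients in elastic turbulence are not short-correlated, so for that flow only Eq.~(\ref{main}) is proved. It can be tested by recording the torque together with the size of labeled molecules across the laminar shear surfaces.

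\end{document}
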